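\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbF{\mathbb{F}}
\def\bbH{\mathbb{H}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calV{\mathcal{V}}
\def\calZ{\mathcal{Z}}
\def\Heis{\mathcal{H}eis}
\def\END{\mathcal{E}nd}
\def\unit{\mathbf{1}}
\def\rO{\mathrm{O}}
\def\Sp{\mathrm{Sp}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\res{\operatorname{res}}
\def\Mod{\text{-}\mathrm{mod}}
\def\tV{\widetilde{V}}

\begin{document}
\title[The double quantum Heisenberg action]{The double quantum Heisenberg action for finite classical groups: a short proof}
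\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Shan and Zhang proved that a symmetric product of two quantum Heisenberg categories acts on the representations of the finite orthogonal and symplectic groups in odd characteristic. We give a short proof of their theorem, valid over any commutative ring containing the necessary scalars. The generators act by sums over isotropic vectors, and the Mackey isomorphism is restriction of functions. Formal arguments show that the dots are invertible and that no Mackey formula between the two colors has to be checked.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}
Chuang and Rouquier \cite{CR} discovered that Harish-Chandra induction and restriction for the groups $\mathrm{GL}_n(q)$ give categorical actions of Lie algebras. Dudas, Varagnolo and Vasserot \cite{DVV} obtained such actions on unipotent representations of other classical groups. Li, Liu and Zhang \cite{LLZ} added a second pair of functors, twisted by the Legendre symbol.

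Li, Shan and Zhang \cite{LSZ} then showed that the two pairs of functors define commuting actions of two quantum Heisenberg categories on all representations of $\rO_{2n+1}(q)$, $\Sp_{2n}(q)$ and $\rO^\pm_{2n}(q)$. Over a field, the method of Brundan, Savage and Webster \cite{BSW2} turns this into a Kac-Moody action. Huang, Li and Shen \cite{HLS} carry out that step for symmetric products, and also construct actions with many more colors. The purpose of this paper is to simplify the proof of the main theorem of \cite{LSZ}.

\subsection{Categorical actions}
Let $q$ be a power of an odd prime. Let $R$ be a commutative ring in which $q(q-1)$ is invertible, with chosen square roots $q^{1/2}$ and $\sqrt{-1}$. Then $z=q^{1/2}-q^{-1/2}$ is a unit. Let $G_n$ run through one of the four towers $\rO_{2n+1}(q)$, $\Sp_{2n}(q)$, $\rO^+_{2n}(q)$, $\rO^-_{2n}(q)$, and put $RG_\bullet\Mod=\bigoplus_n RG_n\Mod$.

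\begin{thmA}
For any $t^+,t^-\in R^\times$ there is a strict $R$-linear monoidal functor
$$\Psi:\ \Heis_{-2}(z,t^+)\odot\Heis_{-2}(z,t^-)\longrightarrow\END(RG_\bullet\Mod).$$
The two upward strands act by Harish-Chandra induction from $G_n\times\bbF_q^\times$ to $G_{n+1}$, where $\bbF_q^\times$ acts by the trivial character and by the Legendre symbol, respectively.
\end{thmA}

This contains \cite[Theorem A]{LSZ}, where $R$ is a field or a complete discrete valuation ring and $t^\pm$ take specific values. The freedom in $t^\pm$ only amounts to rescaling the dots. We also recover the explicit form of the action in \cite[Theorem 2.3]{LSZ}, with two normalizing scalars adjusted; see \S\ref{sec:compare}. The applications in \cite{LSZ}, namely Corollary B and Theorem C there, start from this action and are not reproved here.

\subsection{The method}
The proof in \cite[\S2.2]{LSZ} takes the Hecke relations from \cite{LLZ}, the biadjunctions from \cite{LS} and a presentation of the symmetric product from the work of Huang, Li and Shen. It computes the rightward and leftward crossings, both pure and mixed, as bimodule maps. It then inverts the dots by passing to an algebraically closed field, to simple modules, and finally, through an eigenvalue argument, to cuspidal modules. We replace these steps as follows.

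\begin{enumerate}
\item We regard a representation as a functor on formed spaces, and an induced representation as a space of functions on isotropic vectors. All Hecke relations, pure and mixed, follow from three changes of variables (Proposition \ref{prop:hecke}). The Mackey matrix becomes diagonal (Proposition \ref{prop:mackey}).
\item Two Heisenberg actions commute as soon as their upward strands do (Proposition \ref{prop:commute}). So no mixed sideways crossing is computed.
\item The dot is invertible in one rank if it is invertible in the previous rank, by a triangular matrix (Proposition \ref{prop:inv}).
\end{enumerate}

Besides Witt's theorem and Frobenius reciprocity, we use only the definition and the rigidity of the quantum Heisenberg category, as stated in Theorem \ref{thm:BSW}.

Several ideas come from earlier work. The operators are those of \cite{DVV,LLZ,LSZ}, written without coordinates. Working over a groupoid of spaces, with a crossing that sums over complements, follows Joyal and Street \cite{JS} for $\mathrm{GL}_n(q)$. Building an action from the inversion presentation follows \cite[\S6]{BSW1}. The category $\calZ(\Phi)$ in \S\ref{sec:sym} is a lax form of Majid's dual of a monoidal functor \cite{M}, and the use of duals to invert a half-braiding is standard. The invertibility of the dot is closely related to the theorem of Dipper--Du and Howlett--Lehrer \cite{DD,HL} on independence of the parabolic subgroup, which we do not use.

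\subsection{Organization of the paper}
Section \ref{sec:pre} recalls the quantum Heisenberg category and gives the criterion for two actions to commute. Section \ref{sec:main} constructs the action, proves Theorem A and translates the result into bimodules.

\section{Preliminaries}\label{sec:pre}

This section is purely categorical.

\subsection{Conventions}
Monoidal categories and monoidal functors are strict and $R$-linear. The tensor product is written by juxtaposition and binds more tightly than the composition $\circ$. An object also stands for its identity morphism. A \emph{right dual} of $F$ is an object $E$ with morphisms $c:\unit\to EF$ and $d:FE\to\unit$ satisfying the zigzag identities $dF\circ Fc=1$ and $Ed\circ cE=1$. Throughout this section, $\calB$ is an additive monoidal category.

\subsection{Quantum Heisenberg category}

\begin{definition}
A \emph{Heisenberg datum} in $\calB$ with parameter $t\in R^\times$ consists of an object $F$, a right dual $(E,c,d)$, and morphisms $X:F\to F$ and $T:FF\to FF$, subject to the following conditions.
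\begin{itemize}
\item[(H1)] We have $T^2=zT+1$, \ $T\circ FX\circ T=XF$ and
$$TF\circ FT\circ TF=FT\circ TF\circ FT.$$
\item[(H2)] With $\sigma=EFd\circ ETE\circ cFE$, the morphism
$$\Theta=[\,\sigma,\ c,\ EX\circ c\,]:\ FE\oplus\unit\oplus\unit\longrightarrow EF$$
is invertible.
\item[(H3)] The middle entry $\pi:EF\to\unit$ of $\Theta^{-1}$ satisfies $\pi\circ EX^2\circ c=-t^2$.
\item[(H4)] The morphism $X$ is invertible.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[\S\S2--4]{BSW1}}]\label{thm:BSW}\hfill
\begin{itemize}
\item[$(a)$] Monoidal functors $\Heis_{-2}(z,t)\to\calB$ correspond bijectively to Heisenberg data with parameter $t$. Here $F,E,X,T,c,d$ are the images of $\uparrow$, $\downarrow$, the dot, the positive crossing and the rightward cup and cap. The leftward cap is sent to $-(tz)^{-1}\pi$.
\item[$(b)$] The leftward cup and cap make $\uparrow$ a right dual of $\downarrow$. Hence every object of $\Heis_{-2}(z,t)$ has a right dual.
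\end{itemize}
\end{theorem}

Part $(a)$ restates \cite[Definition 2.2]{BSW1}; condition (H3) says that the counterclockwise bubble with two dots equals $tz^{-1}$. The paper \cite{LSZ} works with the equivalent presentation of \cite[\S4]{BSW1}; see also Remark \ref{rem:left}.

\subsection{Double quantum Heisenberg category}\label{sec:sym}
Let $\Phi:\calA\to\calB$ and $\Phi':\calA'\to\calB$ be monoidal functors. We suppress them from the notation. A \emph{commutation} of $\Phi$ with $\Phi'$ is a family of isomorphisms $s_{A,B}:AB\to BA$, for $A\in\calA$ and $B\in\calA'$, which is natural in both variables and multiplicative:
$$s_{AA',B}=s_{A,B}A'\circ As_{A',B},\qquad s_{A,BB'}=Bs_{A,B'}\circ s_{A,B}B'.$$
By the definition of the symmetric product, a monoidal functor $\calA\odot\calA'\to\calB$ is a pair $\Phi,\Phi'$ together with a commutation.

Define a category $\calZ(\Phi)$ as follows. An object is a pair $(B,s)$, where $B\in\calB$ and $s_A:AB\to BA$ is natural and multiplicative in $A\in\calA$, with $s_\unit=1$. We do not require $s_A$ to be invertible. A morphism $(B,s)\to(B',s')$ is a morphism $f:B\to B'$ with $s'_A\circ Af=fA\circ s_A$ for all $A$. This category is additive and monoidal, with
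$$(B,s)(B',s')=(BB',\,Bs'\circ sB').$$
The forgetful functor $\calZ(\Phi)\to\calB$ is monoidal and faithful. It reflects isomorphisms, since the inverse of an intertwiner is an intertwiner.

\begin{lemma}\label{lem:lift}
Let $\Phi':\Heis_{-2}(z,t)\to\calB$ be given by a datum $(F,E,X,T,c,d)$. Suppose that $(F,s)\in\calZ(\Phi)$, that every $s_A$ is invertible, and that $X$ and $T$ are morphisms in $\calZ(\Phi)$. Then there is a unique commutation of $\Phi$ with $\Phi'$ such that $s_{A,\uparrow}=s_A$.
\end{lemma}

\begin{proof}
Let $r_A=EAd\circ Es_A^{-1}E\circ cAE:AE\to EA$ be the mate of $s_A^{-1}$. Taking mates respects pasting, so $(E,r)\in\calZ(\Phi)$. The zigzag identities give
$$r_AF\circ Ac=Es_A^{-1}\circ cA,\qquad dA\circ Fr_A=Ad\circ s_A^{-1}E.$$
These equations say that $c$ and $d$ are morphisms in $\calZ(\Phi)$. Either one determines $r$, which gives uniqueness.

Since the forgetful functor is faithful and reflects isomorphisms, (H1)--(H4) hold in $\calZ(\Phi)$. By Theorem \ref{thm:BSW}$(a)$, the functor $\Phi'$ lifts to $\calZ(\Phi)$. The lift is a family $s_{A,B}$, natural and multiplicative in both variables.

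It remains to invert $s_{A,B}$. By Theorem \ref{thm:BSW}$(b)$, the object $B$ has a right dual $(B',c_B,d_B)$. Put $u=d_BAB\circ Bs_{A,B'}B\circ BAc_B$. By multiplicativity and naturality,
\begin{align*}
s_{A,B}\circ u&=d_BBA\circ Bs_{A,B'B}\circ BAc_B=d_BBA\circ Bc_BA=1,\\
u\circ s_{A,B}&=d_BAB\circ s_{A,BB'}B\circ ABc_B=Ad_BB\circ ABc_B=1.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:commute}
Let $\Psi^\pm:\Heis_{-2}(z,t^\pm)\to\calB$ be given by two Heisenberg data. Let $H:F^+F^-\to F^-F^+$ be an isomorphism such that
\begin{align}
H\circ X^+F^-&=F^-X^+\circ H,\label{mix1}\\
HF^+\circ F^+H\circ T^+F^-&=F^-T^+\circ HF^+\circ F^+H,\label{mix2}\\
H\circ F^+X^-&=X^-F^+\circ H,\label{mix3}\\
F^-H\circ HF^-\circ F^+T^-&=T^-F^+\circ F^-H\circ HF^-.\label{mix4}
\end{align}
Then there is a unique commutation of $\Psi^+$ with $\Psi^-$ such that $s_{\uparrow,\uparrow}=H$.
\end{proposition}

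\begin{proof}
Let $\calA$ be the free monoidal category on an object $\uparrow$, an endomorphism of $\uparrow$ and an endomorphism of $\uparrow\uparrow$. Let $\Phi:\calA\to\calB$ send these to $F^+,X^+,T^+$. By \eqref{mix1} and \eqref{mix2}, the iterates of $H$ make $F^-$ an object of $\calZ(\Phi)$. By \eqref{mix3} and \eqref{mix4}, $X^-$ and $T^-$ are morphisms there. Lemma \ref{lem:lift} gives a commutation $s$ of $\Phi$ with $\Psi^-$.

Now the isomorphisms $s_{\uparrow,B}^{-1}$ make $F^+$ an object of $\calZ(\Psi^-)$, and $X^+$ and $T^+$ are morphisms there. A second application of Lemma \ref{lem:lift} gives a commutation of $\Psi^-$ with $\Psi^+$, whose inverse is the one required. It is unique because both extensions are unique.
\end{proof}

\section{Heisenberg categorification for finite classical groups}\label{sec:main}

We first define the action and then check its relations. Write $\bbF=\bbF_q$, and let $\zeta$ be the Legendre symbol. The letters $\chi,\psi$ denote characters in $\{1,\zeta\}$; as superscripts, $1$ and $\zeta$ are also written $+$ and $-$. Note that $\chi=\chi^{-1}$.

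\subsection{Construction of the action}

\subsubsection{Formed spaces}
Let $\calV$ be the groupoid of all spaces isometric to the natural module of one of the groups $G_n$, with isometries as morphisms. Their forms satisfy $(v,w)=\delta\,(w,v)$, where $\delta=1$ in the orthogonal case and $\delta=-1$ in the symplectic case. Let $\calC$ be the category of functors from $\calV$ to finitely generated $R$-modules which vanish on all spaces of large dimension. Evaluation at the natural modules is an equivalence $\calC\simeq RG_\bullet\Mod$.

For $V\in\calV$, let $V^\circ$ be the set of nonzero isotropic vectors. For $v\in V^\circ$, put $V_v=v^\perp/\bbF v\in\calV$. If $v,w\in V^\circ$ and $(v,w)\ne0$, we identify
\begin{equation}\label{ident}
V_w\cong\langle v,w\rangle^\perp\cong V_v.
\end{equation}

Let $\bbH$ be a hyperbolic plane with isotropic basis $a,b$ and $(a,b)=1$. Put $\tV=V\perp\bbH$, so that $\tV_a=V=\tV_b$. For $y\in V$, the vector $b+y+\lambda a$ is isotropic for exactly one $\lambda$ if $\delta=1$, and for every $\lambda$ if $\delta=-1$. By Witt's theorem, for any $v\in V^\circ$ we therefore have
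$$\nu(V):=\#\{w\in V^\circ\mid (v,w)=1\}=\begin{cases}q^{\dim V-2}&\text{if }\delta=1,\\ q^{\dim V-1}&\text{if }\delta=-1.\end{cases}$$

Let $D(V)$ be the group of isometries of $\tV$ that preserve $\bbF a$ and act trivially on $\tV_a$. It has exactly one element $g_w$ for each $w\in\tV^\circ$ with $(a,w)\neq0$, namely
\begin{equation}\label{gw}
g_w:\quad b\mapsto w,\qquad a\mapsto\frac{a}{(a,w)},\qquad x\mapsto x-\frac{(x,w)}{(a,w)}\,a\quad(x\in V).
\end{equation}
Its order $(q-1)\nu(\tV)$ is a unit of $R$. We regard $\chi$ as a character of $D(V)$ through the action on $\bbF a$.

\subsubsection{Functors}
For $M\in\calC$, define
\begin{align*}
F^\chi M(V)&=\Big\{f\in\prod_{v\in V^\circ}M(V_v)\ \Big|\ f(\lambda v)=\chi(\lambda)f(v)\text{ for }\lambda\in\bbF^\times\Big\},\\
E^\chi M(V)&=\{m\in M(\tV)\mid gm=\chi(g)m\text{ for }g\in D(V)\}.
\end{align*}
Isometries act by transport of structure, so $F^\chi$ and $E^\chi$ are endofunctors of $\calC$.

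Iterating, an element of $F^{\chi_1}\cdots F^{\chi_k}M(V)$ is a function $f(v_1,\dots,v_k)$ on ordered bases of totally isotropic subspaces $\Pi\subset V$, with values in $M(\Pi^\perp/\Pi)$. It is multiplied by $\chi_i(\lambda)$ when $v_i$ is scaled by $\lambda$. It is unchanged when a multiple of $v_i$ is added to $v_j$ with $i<j$.

\subsubsection{Adjunction}
For $m\in M(V)$, let $[m]\in F^\chi M(\tV)$ be the function supported on $\bbF^\times a$ with value $m$ at $a$. The stabilizer $P$ of $\bbF a$ is the semidirect product of $D(V)$ and the isometry group of $V$, and $D(V)$ acts on $[m]$ by $\chi$. By Witt's theorem, $F^\chi M(\tV)$ is induced from the $P$-module formed by the elements $[m]$. Thus $F^\chi$ is the Harish-Chandra induction functor of Theorem A. By Frobenius reciprocity $E^\chi$ is its right adjoint, with unit and counit determined by
\begin{equation}\label{adj}
c(m)=[m]\quad(m\in M(V)),\qquad d([m])=m\quad(m\in E^\chi M(V)).
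\end{equation}

\subsubsection{Natural transformations}
Choose $\omega^\chi\in\{\pm1,\pm\sqrt{-1}\}$ with square $-\chi(\delta)$. Put $\kappa^\chi(V)=\omega^\chi t^\chi\nu(V)^{-1/2}$, where the root is taken as a power of $q^{1/2}$. Then, whenever the terms are defined,
\begin{equation}\label{kappa}
\kappa^\chi(V)=q^{-1}\kappa^\chi(V_v),\qquad \chi(\delta)\,\kappa^\chi(V)^2\,\nu(V)=-(t^\chi)^2.
\end{equation}
Define $X^\chi:F^\chi\to F^\chi$ and $S^{\chi\psi}:F^\chi F^\psi\to F^\psi F^\chi$ by
\begin{align*}
(X^\chi f)(v)&=\kappa^\chi(V)\sum_{w\in V^\circ,\ (v,w)=1}f(w),\\
(S^{\chi\psi}f)(v,w)&=q^{-1/2}\sum_{\lambda\in\bbF}f(w+\lambda v,\,v).
\end{align*}
The first formula uses \eqref{ident}. Reindexing the sums shows that both functions have the required homogeneity, and both formulas are natural in $V$ and $M$. Finally, put
$$T^\chi=\chi(-1)S^{\chi\chi},\qquad H=S^{+-}.$$

\begin{theorem}\label{thm:main}
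For each $\chi$, the tuple $(F^\chi,E^\chi,X^\chi,T^\chi,c,d)$ is a Heisenberg datum in $\END(\calC)$ with parameter $t^\chi$. Moreover, $H$ is invertible and satisfies \eqref{mix1}--\eqref{mix4}.
\end{theorem}

\subsection{The proof of the main theorem}
We omit superscripts when they are determined by the context.

\subsubsection{Affine Hecke relations}

\begin{proposition}\label{prop:hecke}
For all choices of colors, the following hold.
\begin{itemize}
\item[$(a)$] $S^{\psi\chi}\circ S^{\chi\psi}$ equals $1$ if $\chi\ne\psi$, and $1+\chi(-1)zS^{\chi\chi}$ if $\chi=\psi$.
\item[$(b)$] $SF\circ FS\circ SF=FS\circ SF\circ FS$.
\item[$(c)$] $S\circ FX\circ S=XF$.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$ We have
$$(S^2f)(v,w)=q^{-1}\sum_{\mu\in\bbF}\ \sum_{w'\in w+\bbF v}f(v+\mu w',\,w').$$
The terms with $\mu=0$ contribute $f(v,w)$. If $\mu\neq0$, then $w'\equiv-\mu^{-1}v$ modulo $\bbF(v+\mu w')$, so
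$$f(v+\mu w',w')=\chi(\mu)\psi(-\mu^{-1})\,f(w'+\mu^{-1}v,\,v).$$
Summing over $w'$ and $\mu$, these terms contribute
$$q^{-1/2}\psi(-1)\Big(\sum_{\mu\ne0}\chi(\mu)\psi(\mu)\Big)(Sf)(v,w).$$
The sum in parentheses is $0$ if $\chi\neq\psi$, and $q-1=q^{1/2}z$ if $\chi=\psi$.

$(b)$ Evaluated on $f$ at $(u,v,w)$, the two sides are $q^{-3/2}$ times
$$\sum_{\alpha,\lambda,\mu\in\bbF}f\big(w+\mu u+\alpha(v+\lambda u),\,v+\lambda u,\,u\big)
\quad\text{and}\quad
\sum_{\alpha,\lambda,\mu\in\bbF}f(w+\alpha v+\mu u,\,v+\lambda u,\,u).$$
They agree after the substitution $\mu\mapsto\mu+\alpha\lambda$ in the second sum.

$(c)$ Apply the three definitions in turn. The value of the left side on $f$ at $(v,w)$ is
$$q^{-1}\sum_{w'\in w+\bbF v}\kappa(V_{w'})\sum_{\bar u\in V_{w'}^\circ,\ (v,\bar u)=1}\ \ \sum_{u\in w'^\perp\text{ lifting }\bar u}f(u,w').$$
By \eqref{kappa} this is $\kappa(V)\sum f(u,w')$, summed over all $u\in V^\circ$ and $w'\in w+\bbF v$ with $(v,u)=1$ and $(w',u)=0$. For each $u$ there is exactly one such $w'$, and it represents the image of $w$ under $V_v\cong V_u$. So the sum is $(XF)(f)(v,w)$. On both sides the values of $f$ are transported through the same space $\langle u,v,w'\rangle^\perp/\bbF w'$.
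\end{proof}

\subsubsection{Mackey formula}
Fix $\chi$, and write $F,E,X,T,t$ for the corresponding data.

\begin{lemma}\label{lem:res}
The map $\res:f\mapsto(f|_{V^\circ},f(a),f(b))$ is an isomorphism
$$EFM(V)\longrightarrow FEM(V)\oplus M(V)\oplus M(V).$$
\end{lemma}

\begin{proof}
An element of $EFM(V)$ is a function $f\in FM(\tV)$ with $f(gy)=\chi(g)\,g\cdot f(y)$ for all $g\in D(V)$. To give such a function is to give its value on one line in each $D(V)$-orbit of isotropic lines, subject to the condition imposed by the stabilizer of that line. By \eqref{gw}, the orbits are represented by $\bbF a$, $\bbF b$ and the isotropic lines of $V$. Indeed, the orbit of $b$ is $\tV^\circ\setminus a^\perp$, and the orbit of $v\in V^\circ$ is $v+\bbF a$.

If $g$ stabilizes $\bbF y$ with $y\in\{a,b\}$, then it acts trivially on $\tV_y=V$ and scales $y$ by some $\lambda$ with $\chi(\lambda)=\chi(g)$. So $f(a)$ and $f(b)$ are arbitrary.

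For $v\in V^\circ$, the element $g_w$ stabilizes $\bbF v$ exactly when $(v,w)=0$. It then fixes $v$ and induces $g_{\bar w}\in D(V_v)$ on $\tV_v=V_v\perp\bbH$. Every element of $D(V_v)$ arises in this way. So the condition at $v$ is that $f(v)\in EM(V_v)$.
\end{proof}

\begin{proposition}\label{prop:mackey}
With $\kappa=\kappa(\tV)$, we have
$$\res\circ\,\Theta=\operatorname{diag}\big(\chi(-1)q^{-1/2},\ 1,\ \chi(\delta)\kappa\big).$$
Conditions {\rm(H2)} and {\rm(H3)} hold, and $\pi(f)=f(a)$.
\end{proposition}

\begin{proof}
For $m\in M(V)$, we have $\res[m]=(0,m,0)$. The function $X[m]$ vanishes on $a^\perp$, and
\begin{equation}\label{Xm}
(X[m])(w)=\chi(\delta)\kappa\,m\qquad\text{if }(a,w)=1,
\end{equation}
because only the vector $\delta a$ contributes to the defining sum. This gives the last two columns.

For $h\in FEM(V)$, we have $\sigma(h)(y)=d\big((T[h])(y,-)\big)$, where
$$(T[h])(y,w)=\chi(-1)q^{-1/2}\sum_{\lambda\in\bbF}[h](w+\lambda y,\,y).$$
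A term can be nonzero only if $w+\lambda y\in\bbF^\times a$. This forces $y$ to be orthogonal to $a$ and independent of it, so $\sigma(h)$ vanishes at $a$ and $b$. For $y=v\in V^\circ$, it forces $w\in\bbF^\times a+\bbF v$. At $w=a$, the only term is $[h](a,v)=h(v)$. Hence
$$(T[h])(v,-)=\chi(-1)q^{-1/2}\,[h(v)].$$
By \eqref{adj} we get $\sigma(h)(v)=\chi(-1)q^{-1/2}h(v)$, which is the first column.

Lemma \ref{lem:res} now gives (H2) and $\pi(f)=f(a)$. Finally, \eqref{Xm} and \eqref{kappa} give (H3):
\[
(X^2[m])(a)=\kappa\sum_{w\in\tV^\circ,\ (a,w)=1}(X[m])(w)=\chi(\delta)\kappa^2\nu(\tV)\,m=-t^2m.\qedhere
\]
\end{proof}

\subsubsection{Invertibility of the dots}

\begin{proposition}\label{prop:inv}
The endomorphism $X_M$ of $FM$ is invertible for every $M\in\calC$.
\end{proposition}

\begin{proof}
We use induction on the least $n$ with $E^nM=0$. The case $M=0$ is trivial, so we may assume that $X_{EM}$ is invertible.

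By Proposition \ref{prop:hecke} we have $T^{-1}=T-z$ and $XF\circ T^{-1}=T\circ FX$. Replacing $T$ by $T^{-1}$ in the definition of $\sigma$ gives $\sigma'=\sigma-z\,c\circ d$, and the second relation gives $EX\circ\sigma'=\sigma\circ XE$. Together with (H3), this yields
$$EX\circ[\,\sigma',\ c,\ EX\circ c\,]=[\,\sigma\circ XE,\ EX\circ c,\ EX^2\circ c\,]
=\Theta\circ\begin{pmatrix}XE&0&*\\0&0&-t^2\\0&1&*\end{pmatrix}.$$
Evaluate at $M$. The last matrix is invertible: after exchanging its last two rows, it is triangular with diagonal $X_{EM},1,-t^2$. The matrix $[\sigma',c,EX\circ c]$ is invertible because it is obtained from $\Theta$ by a column operation. Hence $E(X_M)$ is invertible.

Since $\End(FM)\cong\Hom(M,EFM)$, left multiplication by $X_M$ is bijective on the ring $\End(FM)$. So $X_M$ is a unit.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main} and Theorem A}
Proposition \ref{prop:hecke} with equal colors gives (H1). Proposition \ref{prop:mackey} gives (H2) and (H3), and Proposition \ref{prop:inv} gives (H4).

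Now take unequal colors in Proposition \ref{prop:hecke}. Part $(a)$ gives $H^{-1}=S^{-+}$, and then part $(c)$ gives \eqref{mix1} and \eqref{mix3}. Part $(b)$ gives \eqref{mix2} and \eqref{mix4}, since each side of these contains exactly one $T$. This proves Theorem \ref{thm:main}.

Transport the two data and $H$ along the equivalence $\calC\simeq RG_\bullet\Mod$. Theorem \ref{thm:BSW}$(a)$ and Proposition \ref{prop:commute}, applied to $\calB=\END(RG_\bullet\Mod)$, give a unique strict monoidal functor $\Psi$ with these values on the generators. This proves Theorem A.\qed

\subsection{Description by bimodules}\label{sec:compare}
The proof is complete. We finish by matching $\Psi$ with the formulas of \cite[\S2.1]{LSZ}.

Let $V$ and $\tV$ be the natural modules of $G_r$ and $G_{r+1}$, with $a$ and $b$ the first and last basis vectors. Then $D(V)$ is the group $U_r$ of \cite{LSZ}. Let $e_r^\chi\in RU_r$ be the idempotent of $\chi$. The map $ge_r^\chi\otimes m\mapsto g[m]$ identifies $RG_{r+1}e^\chi_r\otimes_{RG_r}-$ with $F^\chi$, and $E^\chi$ is multiplication by $e^\chi_r$.

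\subsubsection{Cups and caps}
The rightward cup and cap of \cite{LSZ} are $-(tz)^{-1}c$ and $-tz\,d$. This rescaling preserves $\sigma$ and (H1)--(H4). After it, the leftward cap acts by $f\mapsto f(a)$, which is the projection $\varepsilon_L$ of \cite{LSZ}. The leftward cups then agree too, since a counit determines its unit.

\subsubsection{Dots}
Let $\dot x$ fix $V$ pointwise and send $a\mapsto-\delta b$, $b\mapsto-a$. Then $\res(e^\chi_r\dot x[m])=(0,0,\chi(-\delta)\nu(\tV)^{-1}m)$. By Proposition \ref{prop:mackey}, $X^\chi$ is right multiplication by
$$\chi(-1)\,\omega^\chi t^\chi\nu(\tV)^{1/2}\ e_r^\chi\dot xe_r^\chi.$$
In \cite{LSZ}, the pair $(t^+,t^-)$ is $\sqrt{-1}$ times $(q^{-1/2},q^{-1/2})$, $(q^{-1/2},1)$ or $(1,1)$ in the odd orthogonal, symplectic or even orthogonal case. For suitable signs of $\omega^\pm$, we obtain
$$X^+=q^re_r^+\dot xe_r^+,\qquad X^-=\beta q^re_r^-\dot xe_r^-,$$
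with $\beta=\zeta(2)$ for orthogonal groups and $\beta=\sqrt{\zeta(-1)}\,q^{1/2}$ for symplectic groups. These are the formulas of \cite{LSZ}, except that the last exponent is printed there as $-1/2$. For $t^-=\sqrt{-1}$, condition (H3) requires $+1/2$.

\subsubsection{Crossings}
Let $a',b'$ be the basis of the inner plane in $V\perp\bbH\perp\bbH$. Let $\dot s$ fix $V$ pointwise and send $(a,b,a',b')$ to $(-a',-b',a,b)$. The function $S^{\chi\psi}[[m]]$ is supported on the $q$ flags spanned by the pairs $(a'+\lambda a,a)$, and takes the value $q^{-1/2}m$ at these pairs. The function $\dot s[[m]]$, for $[[m]]$ in $F^\psi F^\chi M$, is supported on one of these flags and takes the value $\psi(-1)m$ at $(a',a)$. Averaging shows that $\psi(-1)S^{\chi\psi}$ is right multiplication by
$$q^{1/2}\,e^\chi_{r+1}e^\psi_r\,\dot s\,e^\psi_{r+1}e^\chi_r.$$
So our $T^\pm$ and $H^{-1}$ are the maps $T^\pm$ and $H'$ of \cite{LSZ}. Our $H$ is $\zeta(-1)$ times the map $H$ there; this sign makes the two mixed crossings inverse to each other.

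\begin{remark}\label{rem:left}
The relations with leftward morphisms checked in \cite{LSZ} can also be seen directly. By Frobenius reciprocity, $\pi$ is the counit of a second adjunction, whose unit $\eta$ is given by $\eta(m)(a)=e^\chi_rm$. The leftward crossing $\sigma_L=\pi FE\circ ETE\circ EF\eta$ and the dotted cap are sums of $q$ and of $\nu(\tV)$ terms, which are equal by $D(V)$-equivariance:
$$\sigma_L(f)=\chi(-1)q^{1/2}f|_{V^\circ},\qquad \pi(Xf)=\kappa(\tV)\nu(\tV)f(b).$$
By Proposition \ref{prop:mackey}, the entries of $\Theta^{-1}$ are therefore $\sigma_L$, $\pi$ and $-t^{-2}\pi\circ EX$. The identities $\Theta\circ\Theta^{-1}=1$ and $\Theta^{-1}\circ\Theta=1$ then give the bubble, curl and one-color Mackey relations of \cite{LSZ}.
\end{remark}

\begin{thebibliography}{BSW2}

\bibitem[BSW1]{BSW1} J. Brundan, A. Savage and B. Webster, \emph{On the definition of quantum Heisenberg category}, Algebra Number Theory \textbf{14} (2020), 275--321; corrected version arXiv:1812.04779.

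\bibitem[BSW2]{BSW2} J. Brundan, A. Savage and B. Webster, \emph{Heisenberg and Kac-Moody categorification}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1907.11988.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

\bibitem[DD]{DD} R. Dipper and J. Du, \emph{Harish-Chandra vertices}, J. Reine Angew. Math. \textbf{437} (1993), 101--130.

\bibitem[DVV]{DVV} O. Dudas, M. Varagnolo and E. Vasserot, \emph{Categorical actions on unipotent representations of finite classical groups}, arXiv:1603.00742.

\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994), 172--183.

\bibitem[HLS]{HLS} X. Huang, P. Li and Y. Shen, \emph{Big categorification on towers of classical groups and wreath product groups}, arXiv:2608.17709.

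\bibitem[JS]{JS} A. Joyal and R. Street, \emph{The category of representations of the general linear groups over a finite field}, J. Algebra \textbf{176} (1995), 908--946.

\bibitem[LLZ]{LLZ} P. Li, Y. Liu and J. Zhang, \emph{Categorical actions and derived equivalences for finite odd-dimensional orthogonal groups}, arXiv:2111.03698.

\bibitem[LS]{LS} A. Licata and A. Savage, \emph{Hecke algebras, finite general linear groups, and Heisenberg categorification}, Quantum Topol. \textbf{4} (2013), 125--185.

\bibitem[LSZ]{LSZ} P. Li, P. Shan and J. Zhang, \emph{Categorical action for finite classical groups and its applications: characteristic 0}, arXiv:2311.15229.

\bibitem[M]{M} S. Majid, \emph{Representations, duals and quantum doubles of monoidal categories}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{26} (1991), 197--206.

\end{thebibliography}

\end{document}
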